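\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Dirichlet eigenvalue sums near the disk and the ball]{A short proof of the local optimality criterion for Dirichlet eigenvalue sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baur's theorems on the local optimality of the disk and the ball for volume-normalized sums of Dirichlet eigenvalues. When a near-spherical domain is described by the logarithm of its radius, each eigenvalue cluster is given, up to a cubic error, by one explicit symmetric matrix. The criteria in dimensions two and three follow by taking traces, and Weyl's law then shows that the disk is a saddle point infinitely often. We also prove the analogue of this last statement in dimension three, which Baur left open.
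\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $\lambda_1(\Omega)\leq\lambda_2(\Omega)\leq\dots$ be the Dirichlet eigenvalues of a bounded open set $\Omega\subset\mathbb{R}^d$, $d\geq2$, repeated according to multiplicity. This note concerns the minimization of the scale-invariant sums
\[
S_n(\Omega)=|\Omega|^{2/d}\sum_{k=1}^n\lambda_k(\Omega).
\]
For $n=1$ the ball is optimal by the Faber--Krahn inequality. For general $n$, Baur \cite{Baur} determined when the disk and the three-dimensional ball are critical, computed the second variation, and deduced that the disk is a saddle point for infinitely many $n$.

Baur's method is that of Rayleigh \cite{Rayleigh} and Wolf and Keller \cite{WK}. The perturbed eigenfunctions are expanded in Bessel series, and coefficients are compared order by order. The two dimensions are treated separately, and the second requires a long calculation with Clebsch--Gordan coefficients. Another approach to eigenvalue clusters is shape differentiation. In this way Lamberti and Lanza de Cristoforis \cite{LL} showed that balls are critical for the symmetric functions of a cluster, and Bucur, Lamboley, Nahon and Prunier \cite{BLNP} expanded cluster sums to second order. Closest to our formulation is the work of Dai and Zhao \cite{DZ}. Using Kato's perturbation theory and elliptic regularity, they describe the cluster $\lambda_2,\dots,\lambda_{d+1}$ by a matrix involving a reduced Dirichlet-to-Neumann map.

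We neither expand nor differentiate the true eigenfunctions. We write down finite Bessel sums that solve the Helmholtz equation exactly and are $O(\eps^3)$ on the perturbed boundary. In the variable $\log r$, Bessel's equation has no first order term, so a solution has zero second derivative wherever it vanishes. This reduces the second order calculation to the single line \eqref{eq:boundary}, for all dimensions and multiplicities. Parseval's identity then bounds the error in the eigenvalues.

The individual devices are classical. Locating eigenvalues through solutions with small boundary values is the method of particular solutions of Fox, Henrici and Moler \cite{FHM}. The logarithmic variable is familiar from Langer's work \cite{Langer}, and effective matrices are standard in degenerate perturbation theory \cite{Kato}. Our contribution is their combination in Proposition \ref{prop:cluster}.

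\subsection{Main results}
We write $B$ for the unit ball of $\mathbb{R}^d$, and also $\mathbb{D}$ if $d=2$ and $\mathbb{B}$ if $d=3$. Let $\cH_q$ be the space of real spherical harmonics of degree $q$. A family
\[
\Omega_\eps=\{r\theta:\ \theta\in\mathbb{S}^{d-1},\ 0\leq r<R_\eps(\theta)\},\qquad R_\eps=1+\eps f+\eps^2g+O(\eps^3),
\]
is \emph{admissible with direction $f$} if $R_\eps$ is continuous, the remainder is uniform in $\theta$, and $f,g$ are finite sums of spherical harmonics, that is, polynomials in $\theta$. The deformations of \cite{Baur} are those with zero remainder. Directions in $\cH_0\oplus\cH_1$ are infinitesimal dilations and translations.

The ball is \emph{critical} if $S_n(\Omega_\eps)=S_n(B)+o(\eps)$ along every admissible family. In that case we call the coefficient of $\eps^2$ in $S_n(\Omega_\eps)$ the \emph{second variation}. Following \cite{Baur}, a critical ball is a \emph{weak local minimizer} if the second variation is positive whenever $f\notin\cH_0\oplus\cH_1$. It is a \emph{saddle point} if the second variation is negative for some family.

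The first three theorems are the main results of \cite{Baur}. In them, $j_{\nu,p}$ is the $p$-th positive zero of the Bessel function $J_\nu$, the function $j_l(x)=\sqrt{\pi/(2x)}J_{l+1/2}(x)$ is the spherical Bessel function, and $\langle l,0,q,0|L,0\rangle$ is a Clebsch--Gordan coefficient.

\begin{theorem}[Criterion for the disk]\label{thm:disk}
Let $d=2$ and $n\in\mathbb{N}$.
\begin{enumerate}
\item If $\lambda_n(\mathbb{D})=\lambda_{n+1}(\mathbb{D})$, then $S_n$ decreases to first order along some admissible family. The disk is therefore neither critical nor a local minimizer.
\item If $\lambda_n(\mathbb{D})<\lambda_{n+1}(\mathbb{D})$, then the disk is critical. For $j\neq0$ put
\begin{align*}
d_j&=\sum_{j_{0,p}^2\leq\lambda_n(\mathbb{D})}2\pi j_{0,p}^2\bigg(1+j_{0,p}\frac{J_j'(j_{0,p})}{J_j(j_{0,p})}\bigg)\\
&\quad+\sum_{\substack{j_{m,p}^2\leq\lambda_n(\mathbb{D})\\ m>0}}4\pi j_{m,p}^2\bigg(1+\delta_{j=2m}+j_{m,p}\frac{J_{m-j}'(j_{m,p})}{J_{m-j}(j_{m,p})}\delta_{j\neq2m}\bigg).
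\end{align*}
The disk is a weak local minimizer of $S_n$ if $d_j+d_{-j}>0$ for every $j\geq2$, and a saddle point if $d_j+d_{-j}<0$ for some $j\geq2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:saddle}
The set of $n$ such that $\mathbb{D}$ is a saddle point of $S_n$ is infinite.
\end{theorem}

\begin{theorem}[Criterion for the ball]\label{thm:ball}
Let $d=3$ and $n\in\mathbb{N}$.
\begin{enumerate}
\item If $\lambda_n(\mathbb{B})=\lambda_{n+1}(\mathbb{B})$, then $S_n$ decreases to first order along some admissible family. The ball is therefore neither critical nor a local minimizer.
\item If $\lambda_n(\mathbb{B})<\lambda_{n+1}(\mathbb{B})$, then the ball is critical. For $L\geq1$ put
\begin{align*}
D_L&=|\mathbb{B}|^{2/3}\sum_{j_{l+1/2,p}^2\leq\lambda_n(\mathbb{B})}(2l+1)j_{l+1/2,p}^2\bigg(\frac1\pi+\frac{2l+1}{4\pi(2L+1)}\langle l,0,l,0|L,0\rangle^2\\
&\hspace{2.5cm}+2\sum_{q\neq l}j_{l+1/2,p}\frac{j_q'(j_{l+1/2,p})}{j_q(j_{l+1/2,p})}\,\frac{2q+1}{4\pi(2L+1)}\langle l,0,q,0|L,0\rangle^2\bigg).
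\end{align*}
The ball is a weak local minimizer of $S_n$ if $D_L>0$ for every $L\geq2$, and a saddle point if $D_L<0$ for some $L\geq2$.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:disk} and \ref{thm:ball} are proved together in Section \ref{sec:expansions}. For Theorem \ref{thm:saddle}, proved in Section \ref{subsec:disk}, we keep Baur's comparison with ellipses. We need only Weyl's law to conclude, where \cite{Baur} uses P\'olya's conjecture for the disk, proved in \cite{FLPS}.

Section \ref{subsec:ball} is a supplement and is not used for these three theorems. It answers a question raised in \cite{Baur}.

\begin{theorem}\label{thm:saddle3}
The set of $n$ such that $\mathbb{B}$ is a saddle point of $S_n$ is infinite.
\end{theorem}

\section{Second order perturbation expansions in any dimension}\label{sec:expansions}

\subsection{Perturbation framework}
We give $\mathbb{S}^{d-1}$ its rotation-invariant probability measure. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mathbb{S}^{d-1})$, and let $\Pi_q$ be the orthogonal projection onto $\cH_q$. A function on the sphere also denotes the operator of multiplication by that function.

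Put $\nu_q=q+d/2-1$. For $Y\in\cH_q$, the function
\begin{equation}\label{eq:separated}
u(r\theta)=r^{1-d/2}J_{\nu_q}(\omega r)Y(\theta)
\end{equation}
is smooth in $(r\theta,\omega)\in\mathbb{R}^d\times(0,\infty)$ and solves $-\Delta u=\omega^2u$. The eigenspaces of $B$ are spanned by those functions \eqref{eq:separated} that vanish at $r=1$. By Siegel's theorem \cite[\S15.28]{Watson}, $J_{\nu_l}$ and $J_{\nu_q}$ have no common positive zero if $q\neq l$. Thus each eigenvalue $\lambda=\omega^2$ of $B$ has a unique degree $l$ with $J_{\nu_l}(\omega)=0$. Its \emph{cluster} $I=\{k:\lambda_k(B)=\lambda\}$ has $N=\dim\cH_l$ elements. We associate with $\lambda$ the operators
\[
\Pi=\Pi_l,\qquad A=\sum_{q\neq l}\beta_q\Pi_q,\qquad\text{where}\quad\beta_q=\omega\frac{J_{\nu_q}'(\omega)}{J_{\nu_q}(\omega)}.
\]
They act symmetrically on polynomials, do not raise the degree, and satisfy $A\Pi=\Pi A=0$.

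If the logarithms of two radius functions differ by at most $\delta$, then domain monotonicity and scaling give, for the corresponding domains and every $k$,
\begin{equation}\label{eq:monotone}
e^{-2\delta}\leq\lambda_k(\Omega)/\lambda_k(\Omega')\leq e^{2\delta},\qquad e^{-d\delta}\leq|\Omega|/|\Omega'|\leq e^{d\delta}.
\end{equation}
We may therefore discard the remainder in $\log R_\eps=\eps f+\eps^2(g-f^2/2)+O(\eps^3)$, at the cost of $O(\eps^3)$ in each $|\Omega_\eps|^{2/d}\lambda_k(\Omega_\eps)$. A dilation then removes the mean of $\log R_\eps$ at no cost. So we assume in the proofs of this section that
\begin{equation}\label{eq:normal}
R_\eps=e^h,\qquad h=\eps f+\eps^2\tilde g,\qquad f,\tilde g\text{ polynomials of mean zero}.
\end{equation}
Implied constants may depend on $\lambda$ and on the family, but not on $\eps$.

\subsection{Perturbation expansions for eigenvalue clusters}

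\begin{proposition}\label{prop:cluster}
Assume \eqref{eq:normal}. Let $\tau_k$, $k\in I$, be the eigenvalues in decreasing order of the symmetric operator
\[
T=\Pi(h-hAh):\cH_l\to\cH_l.
\]
Then $\lambda_k(\Omega_\eps)=\lambda e^{-2\tau_k}+O(\eps^3)$ for all $k\in I$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Helmholtz solutions with small boundary values.} Define
\[
\psi_l(t)=\frac{J_{\nu_l}(\omega e^t)}{\omega J_{\nu_l}'(\omega)},\qquad \psi_q(t)=\frac{J_{\nu_q}(\omega e^t)}{J_{\nu_q}(\omega)}\quad(q\neq l).
\]
Bessel's equation reads $\psi_l''=(\nu_l^2-\omega^2e^{2t})\psi_l$, so $\psi_l''(0)=0$. Hence
\begin{equation}\label{eq:taylor}
\psi_l(t)=t+O(t^3),\qquad\psi_q(t)=1+\beta_qt+O(t^2)\quad(q\neq l).
\end{equation}
Let $TY=\tau Y$ with $\|Y\|=1$, so that $\tau=O(\eps)$, and put
\[
s=h-\tau,\qquad Z=-sY+sAsY.
\]
Since $A\Pi=\Pi A=0$, we have $\Pi Z=\tau Y-TY=0$. The polynomials $s,Y,Z$ have degree bounded independently of $\eps$, so $s$ and $Z$ are $O(\eps)$ in $C^2(\mathbb{S}^{d-1})$. The function
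\[
w(r\theta)=r^{1-d/2}\Big(\psi_l(\log r-\tau)Y(\theta)+\sum_{q\neq l}\psi_q(\log r-\tau)\,\Pi_qZ(\theta)\Big)
\]
is a finite sum of functions \eqref{eq:separated} with frequency $\omega e^{-\tau}$. Thus $-\Delta w=\lambda e^{-2\tau}w$ on $\mathbb{R}^d$. On $\partial\Omega_\eps$ we have $\log r-\tau=s$. By \eqref{eq:taylor}, the bracket there differs by $O(\eps^3)$ from
\begin{equation}\label{eq:boundary}
sY+Z+sAZ=sA(sY+Z)=sAsAsY=O(\eps^3).
\end{equation}
These estimates hold in $C^2(\mathbb{S}^{d-1})$, because the remainders in \eqref{eq:taylor} are $t^3$ and $t^2$ times smooth functions.

\textbf{Step 2: Approximate eigenfunctions.} Fix a smooth function $\chi(r)$ that vanishes near $0$ and equals $1$ for $r\geq1/2$. Then
\[
v(r\theta)=w(r\theta)-\chi(r)\,w(e^{h(\theta)}\theta)
\]
is smooth and vanishes on $\partial\Omega_\eps$. By Step 1, uniformly for $r\leq2$,
\[
(\Delta+\lambda e^{-2\tau})v=O(\eps^3),\qquad v=r^{1-d/2}\psi_l(\log r)Y+O(\eps).
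\]
Apply this construction to an orthonormal eigenbasis of $T$. We obtain functions $v_m$, $m\in I$, whose Gram matrix in $L^2(\Omega_\eps)$ is $c\,\mathrm{Id}+O(\eps)$, with $c>0$ independent of $\eps$.

\textbf{Step 3: Comparison with the spectrum.} Let $(u_k)_{k\geq1}$ be a real orthonormal basis of eigenfunctions of $\Omega_\eps$, and put $X_{km}=\int_{\Omega_\eps}u_kv_m$. Since $v_m\in H_0^1(\Omega_\eps)$, integration by parts and Parseval's identity give
\begin{equation}\label{eq:parseval}
\sum_{k\geq1}\big(\lambda_k(\Omega_\eps)-\lambda e^{-2\tau_m}\big)^2X_{km}^2=O(\eps^6),\qquad m\in I.
\end{equation}
For $k\notin I$ the first factor is bounded away from zero, uniformly in $k$, by \eqref{eq:monotone}. Hence $\sum_{k\notin I}X_{km}^2=O(\eps^6)$, and the square matrix $X=(X_{km})_{k,m\in I}$ satisfies $X^\top X=c\,\mathrm{Id}+O(\eps)$.

The entries of $X$ are therefore bounded, and $|\det X|$ is bounded away from zero. One of the $N!$ terms of the determinant has modulus at least $|\det X|/N!$. So for each small $\eps$ there is a permutation $\sigma$ of $I$ with $|X_{k\sigma(k)}|\geq c'$ for all $k\in I$, where $c'>0$ is independent of $\eps$. Now \eqref{eq:parseval} yields $\lambda_k(\Omega_\eps)=\lambda e^{-2\tau_{\sigma(k)}}+O(\eps^3)$. Sorting two lists of real numbers does not increase their largest termwise distance, so we may replace $\sigma$ by the identity.
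\end{proof}

\subsection{Perturbation expansions for eigenvalue sums}
Let $(Y_k)_{k\in I}$ be a fixed orthonormal basis of $\cH_l$. The function $\sum_kY_k^2$ is rotation invariant and hence equals $N$. Consequently, for every polynomial $\phi$,
\begin{equation}\label{eq:trace}
\Tr(\Pi\phi\Pi)=\sum_{k\in I}\langle Y_k,\phi Y_k\rangle=N\int_{\mathbb{S}^{d-1}}\phi.
\end{equation}

\begin{proposition}\label{prop:sum}
Along every admissible family whose direction $f$ has mean zero,
\[
|\Omega_\eps|^{2/d}\sum_{k\in I}\lambda_k(\Omega_\eps)=|B|^{2/d}\lambda\big(N+\eps^2Q_\lambda(f)\big)+O(\eps^3),
\]
where
\begin{equation}\label{eq:Q}
Q_\lambda(f)=\sum_{k\in I}\big\langle fY_k,(d+2\Pi+2A)fY_k\big\rangle.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:cluster}, $\sum_{k\in I}\lambda_k(\Omega_\eps)=\lambda(N-2\Tr T+2\Tr T^2)+O(\eps^3)$. By \eqref{eq:trace}, $\Tr(\Pi h\Pi)=0$. Thus, up to errors $O(\eps^3)$,
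\begin{gather*}
\Tr T=-\eps^2\sum_{k\in I}\langle fY_k,AfY_k\rangle,\qquad \Tr T^2=\eps^2\sum_{k\in I}\langle fY_k,\Pi fY_k\rangle,\\
\big(|\Omega_\eps|/|B|\big)^{2/d}=\Big(\int_{\mathbb{S}^{d-1}}e^{dh}\Big)^{2/d}=1+d\eps^2\|f\|^2.
\end{gather*}
Multiply out and use $N\|f\|^2=\sum_k\|fY_k\|^2$, which is \eqref{eq:trace} for $\phi=f^2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:disk} and \ref{thm:ball}]
\textbf{Case (1).} Let $I$ be the cluster containing $n$ and $n+1$. Its degree is $l\geq1$. Choose $Y\in\cH_l$ with $\|Y\|=1$ and take $h=\eps f$ with $f=Y^2-1$. Then $f$ has mean zero, and $f\neq0$ because $Y$ changes sign. The operator $\Pi f$ on $\cH_l$ is traceless by \eqref{eq:trace}. It is nonzero because $\langle Y,fY\rangle=\langle f+1,f\rangle=\|f\|^2$. Its eigenvalues $t_k$, $k\in I$, in decreasing order, therefore have positive proper partial sums. In particular $t=\sum_{k\in I,\,k\leq n}t_k>0$.

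For $\eps>0$ we have $\tau_k=\eps t_k+O(\eps^2)$. Proposition \ref{prop:cluster} for $I$ and Proposition \ref{prop:sum} for the lower clusters give
\[
S_n(\Omega_\eps)=S_n(B)-2|B|^{2/d}\lambda_n(B)\,t\,\eps+O(\eps^2)\qquad(\eps\searrow0).
\]

\textbf{Case (2).} Now $\{1,\dots,n\}$ is a union of clusters. By Proposition \ref{prop:sum} the ball is critical, and its second variation is
\[
V_n(f)=|B|^{2/d}\sum_{\lambda\leq\lambda_n(B)}\lambda\,Q_\lambda(f),
\]
where the sum runs over distinct eigenvalues. For $x\in\mathbb{R}^d$, the translates $B+\eps x$ form an admissible family with direction $x\cdot\theta$. Hence $V_n$ vanishes on $\cH_1$. It remains to write out \eqref{eq:Q} in each dimension.

\textbf{The disk.} Let $\lambda=j_{m,p}^2$ and $f=\sum_{j\neq0}a_je^{ij\varphi}$. As \eqref{eq:Q} is a trace, we may evaluate it in the complex basis $\{e^{\pm im\varphi}\}$. Conjugate functions contribute equally, and $fe^{-im\varphi}=\sum_ja_je^{i(j-m)\varphi}$. Therefore
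\[
Q_\lambda(f)=2N\sum_{j\neq0}\big(1+\delta_{j=2m}+\beta_{|m-j|}\,\delta_{j\neq2m}\big)|a_j|^2,
\]
with $N=1$ for $m=0$ and $N=2$ otherwise. Since $J_{-q}=(-1)^qJ_q$ and $|a_{-j}|=|a_j|$, summation gives
\[
V_n(f)=\sum_{j\geq1}(d_j+d_{-j})|a_j|^2.
\]
The coefficient with $j=1$ is zero, as we saw above. This proves Theorem \ref{thm:disk}.

\textbf{The ball.} For $d=3$ we have $\beta_q=\frac12+\omega j_q'(\omega)/j_q(\omega)$, and so
\begin{equation}\label{eq:multiplier}
3+2\Pi+2A=4+\Pi_l+2\sum_{q\neq l}\omega\frac{j_q'(\omega)}{j_q(\omega)}\Pi_q.
\end{equation}
We use two classical facts about the Legendre polynomials $P_q$, found in \cite[\S14.30(iii), \S34.3(vii)]{DLMF}. The kernel of $\Pi_q$ is $(2q+1)P_q(\theta\cdot\theta')$, and $P_lP_q=\sum_L\langle l,0,q,0|L,0\rangle^2P_L$. They give
\begin{equation}\label{eq:weights}
\begin{split}
\sum_{k\in I}\|\Pi_q(fY_k)\|^2&=(2l+1)(2q+1)\iint(P_lP_q)(\theta\cdot\theta')f(\theta)f(\theta')\,d\theta\,d\theta'\\
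&=(2l+1)\sum_L\frac{2q+1}{2L+1}\langle l,0,q,0|L,0\rangle^2\|\Pi_Lf\|^2.
\end{split}
\end{equation}
The constant $4$ in \eqref{eq:multiplier} contributes $4(2l+1)\|f\|^2$ to \eqref{eq:Q}, and the other terms are given by \eqref{eq:weights}. Summing over the clusters, we obtain
\[
V_n(f)=4\pi\sum_{L\geq1}D_L\|\Pi_Lf\|^2.
\]
Again $D_1=0$, and Theorem \ref{thm:ball} follows.
\end{proof}

As observed in \cite{Baur}, only finitely many signs need to be checked. This can be read off from \eqref{eq:Q}. Both $J_\nu$ and $J_\nu'$ are positive on $(0,\nu]$, see \cite[\S15.3]{Watson}, so $l<\omega$, and $\beta_q>0$ for $q\geq\omega$. If $f\in\cH_L$, then $fY_k$ contains only degrees $q\geq L-l$. Hence all coefficients of index at least $2\sqrt{\lambda_n(B)}$ are positive.

\section{Infinite families of saddle points}

The idea of this section is Baur's \cite[Section 4]{Baur}. Trial functions bound the second variation of every complete sum from above. If a single cluster contributes more than this bound, then the sum that stops just before that cluster has negative second variation. The trial functions are transplanted eigenfunctions, as in Laugesen and Siudeja \cite{LS}.

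We use two standard results, see \cite{FLW}. The first is the variational principle
\begin{equation}\label{eq:variational}
\sum_{k=1}^m\lambda_k(\Omega)\leq\sum_{k=1}^m\int_\Omega|\nabla v_k|^2\qquad\text{for $L^2$-orthonormal }v_1,\dots,v_m\in H_0^1(\Omega).
\end{equation}
The second is Weyl's law $\lambda_k(B)\sim4\pi^2|B|^{-4/d}k^{2/d}$. From now on $(u_k)$ denotes a real orthonormal basis of eigenfunctions of $B$.

\subsection{The disk}\label{subsec:disk}

\begin{proof}[Proof of Theorem \ref{thm:saddle}]
The ellipses $E_\eps=\{e^{-2\eps}x_1^2+e^{2\eps}x_2^2<1\}$ have area $\pi$ and radius $(\cosh2\eps-\sinh2\eps\cos2\varphi)^{-1/2}$. They are thus admissible with direction $f=\cos2\varphi$. The trial functions $u_k(e^{-\eps}x_1,e^{\eps}x_2)$ in \eqref{eq:variational} give
\[
S_m(E_\eps)\leq\pi\sum_{k=1}^m\int_{\mathbb{D}}\big(e^{-2\eps}|\partial_1u_k|^2+e^{2\eps}|\partial_2u_k|^2\big).
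\]
Since $E_\eps$ and $E_{-\eps}$ are congruent, averaging over $\pm\eps$ yields $S_m(E_\eps)\leq\cosh(2\eps)S_m(\mathbb{D})$.

For $p\geq2$, define $n$ by $\lambda_{n+1}(\mathbb{D})=\lambda=j_{0,p}^2$. This eigenvalue is simple, so the disk is critical for $S_n$ and $S_{n+1}$. The bound above gives $V_{n+1}(f)\leq2S_{n+1}(\mathbb{D})$. At $\omega=j_{0,p}$ the Bessel recurrences read $\omega J_2=2J_1$ and $\omega J_2'=\omega J_1-2J_2$. Hence $Q_\lambda(f)=1+\beta_2=\lambda/2-1$, and
\begin{equation}\label{eq:ellipse}
V_n(f)=V_{n+1}(f)-\pi\lambda Q_\lambda(f)\leq\pi\bigg(2\sum_{k=1}^{n+1}\lambda_k(\mathbb{D})-\frac{\lambda^2}{2}+\lambda\bigg).
\end{equation}
By Weyl's law $\lambda_k(\mathbb{D})\sim4k$, so the sum is $(1+o(1))\lambda^2/8$ as $p\to\infty$. The right-hand side is then $-(1+o(1))\pi\lambda^2/4$, which is negative for all large $p$.
\end{proof}

If one inserts P\'olya's inequality $n+1\leq\lambda/4$ from \cite{FLPS}, as Baur does, then \eqref{eq:ellipse} gives $V_n(f)\leq\pi(2j_{0,1}^2-j_{0,p}^2)<0$ for every $p\geq2$. The theorem does not require this refinement.

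\subsection{The ball}\label{subsec:ball}
Baur showed that for $d=3$ ellipsoids have positive second variation once $n$ is large. We use a cubic deformation instead, together with near coincidences between zeros of $J_\nu$ and $J_{\nu+3}$.

\begin{proof}[Proof of Theorem \ref{thm:saddle3}]
\textbf{Step 1: Reduction to one cluster.} The sheared balls
\[
\Omega_\eps=\{(x_1-\eps x_2^2)^2+x_2^2+x_3^2<1\}
\]
have volume $|\mathbb{B}|$. Their radius solves $R^2-2\eps R^3\theta_1\theta_2^2+\eps^2R^4\theta_2^4=1$, so they are admissible with direction $f=\theta_1\theta_2^2$. Use the trial functions $u_k(x_1-\eps x_2^2,x_2,x_3)$ in \eqref{eq:variational} and average over the congruent domains $\Omega_{\pm\eps}$. This gives
\[
S_m(\Omega_\eps)\leq|\mathbb{B}|^{2/3}\sum_{k=1}^m\int_{\mathbb{B}}\big(|\nabla u_k|^2+4\eps^2x_2^2|\partial_1u_k|^2\big)\leq(1+4\eps^2)S_m(\mathbb{B}).
\]
If $\lambda=\omega^2$ has the cluster $\{n+1,\dots,n+N\}$, then as in \eqref{eq:ellipse},
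\[
V_n(f)\leq|\mathbb{B}|^{2/3}\lambda\big(4(n+N)-Q_\lambda(f)\big).
\]
By Weyl's law $n+N=O(\omega^3)$. It therefore suffices to show that $Q_\lambda(f)/\omega^3$ is unbounded above on the spectrum.

\textbf{Step 2: Choice of the clusters.} Debye's formula \cite[\S\S10.19(ii), 10.20(i)]{DLMF} states that
\[
\sqrt{\pi/2}\,(x^2-\nu^2)^{1/4}J_\nu(x)=\cos\Big(\sqrt{x^2-\nu^2}-\nu\arccos\frac{\nu}{x}-\frac\pi4\Big)+o(1)
\]
as $\nu\to\infty$, uniformly for $x/\nu$ in compact subsets of $(1,\infty)$. For $x=2\nu+z$ with $z$ bounded, the phase is $(\sqrt3-\pi/3)\nu+\sqrt3z/2-\pi/4+o(1)$.

Fix $y\in(0,3)$ and let $\nu=l+1/2$. Since $\sqrt3/\pi$ is irrational, the phase at $z=y$ tends to $\pi/2$ modulo $2\pi$ along some sequence $l\to\infty$. The cosine then converges to $-\sin(\sqrt3(z-y)/2)$, which changes sign at $z=y$. Along this sequence $J_\nu$ thus has a zero $\omega=2\nu+y+o(1)$.

\textbf{Step 3: A lower bound for $Q_\lambda(f)$.} The recurrences
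\[
xJ_{\mu-1}+xJ_{\mu+1}=2\mu J_\mu,\qquad xJ_\mu'=\pm(xJ_{\mu\mp1}-\mu J_\mu),
\]
together with $J_\nu(\omega)=0$, give $\beta_{l\pm1}=\mp(\nu\pm1)$ and
\[
\beta_{l\pm3}=\pm\bigg(\frac{2(\nu\pm1)\omega^2}{4(\nu\pm1)(\nu\pm2)-\omega^2}-(\nu\pm3)\bigg)=\frac{2\nu^2}{3\mp y}(1+o(1)).
\]
Since $f\in\cH_1\oplus\cH_3$, the products $fY_k$ contain only the degrees $l\pm1$ and $l\pm3$. For large $l$, only degree $l+1$ contributes negatively to \eqref{eq:Q}. As $N=2\nu$, its contribution is $O(\nu^2)$.

To estimate the contribution of degree $l+3$, note that
\[
\frac{2l+7}{7}\langle l,0,l+3,0|3,0\rangle^2=\frac{2l+7}{2}\int_{-1}^1P_3P_lP_{l+3}
\]
is the coefficient of $P_{l+3}$ in $P_3P_l$. By comparison of leading terms, it equals
\[
\frac52\cdot\frac{(l+1)(l+2)(l+3)}{(2l+1)(2l+3)(2l+5)}\geq\frac5{16}.
\]
So \eqref{eq:weights} gives $\sum_k\|\Pi_{l+3}(fY_k)\|^2\geq\frac58\nu\|\Pi_3f\|^2$. Along our sequence it follows that
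\[
\liminf\frac{Q_\lambda(f)}{\omega^3}\geq\frac{5\|\Pi_3f\|^2}{16(3-y)}.
\]
Here $\Pi_3f\neq0$, because $f$ is not the restriction of a linear function. Since $y$ can be taken arbitrarily close to $3$, the quotient $Q_\lambda(f)/\omega^3$ is unbounded above.
\end{proof}

\section*{AI usage disclosure}
This note was written by Claude, an AI model.

\end{document}
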